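\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath,a4wide}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\sheaf}{\mathcal{O}}
\newcommand{\scrC}{\mathcal{C}}
\newcommand{\kbar}{\bar\kappa}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\title{Proper maps to the plane and a characterization of $\cc^2$ among acyclic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14R10, 14R05; Secondary 14J26, 32J05}

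\begin{document}

\begin{abstract}
We prove that a smooth acyclic complex algebraic surface is isomorphic to $\cc^2$ if each of its non-constant regular functions is a component of a proper morphism to $\cc^2$. This answers a question posed by Zaidenberg in 1994. It follows that $\cc^2$ is the only smooth acyclic surface that is the complement of an irreducible curve in a normal projective surface, although all of them have analytic compactifications of this kind. The main case is that of surfaces of log general type, which have not been classified. For these we show that the volume form has a non-zero period on a partial compactification, and that this period obstructs properness.
\end{abstract}

\maketitle

\section{Introduction}

A smooth complex algebraic surface is \emph{acyclic} if it has the integral homology of a point. Ramanujam \cite{Ram} found the first such surface other than $\cc^2$, and infinitely many are now known. It is therefore natural to ask which properties of $\cc^2$ single it out among them. Two classical answers are simple connectivity at infinity \cite{Ram} and negative logarithmic Kodaira dimension \cite{MS,Fuj}.

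This article is about a property of a different kind. For every non-constant $p\in\cc[x,y]$ there is a polynomial $q$, for instance a general linear form, such that $(p,q):\cc^2\to\cc^2$ is proper. In other words, every non-constant function is part of a Noether normalization. In the Montreal problem list of 1994, Zaidenberg asked whether the converse holds.

\begin{question}[{\cite[Zaidenberg's problem 1.7]{Problems}}]\label{q-proper}
Let $X$ be a smooth acyclic surface. Assume that for every non-constant $p\in\cc[X]$ there is $q\in\cc[X]$ such that $(p,q):X\to\cc^2$ is proper. Is $X$ isomorphic to $\cc^2$?
\end{question}

We show that the answer is yes (Theorem \ref{main}). The plane has this property because it has a projective compactification with only one curve at infinity. Our theorem therefore also answers the following question.

\begin{question}\label{q-compact}
Which smooth acyclic surfaces are complements of irreducible curves in normal projective surfaces?
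\end{question}

Again $\cc^2$ is the only one. The obstruction is not topological: if projectivity is dropped, then all acyclic surfaces occur (Corollary \ref{analytic}).

Question \ref{q-proper} was motivated by a theorem of Zaidenberg \cite[Addendum]{Zai}. On a \emph{contractible} surface of logarithmic Kodaira dimension one, the equation of the unique affine line is not a component of a proper map to $\cc^2$. We know of no earlier result for surfaces of log general type. These contain no affine lines \cite{Zai,MT}, so there is no evident function to test. Their classification by Pe\l ka \cite{Pel} depends on the Negativity Conjecture, and we do not use it.

Our main tool is the nowhere vanishing regular $2$-form $\omega$ on $X$. In a suitable compactification, let $D^-$ be the set of poles of $\omega$ and $W$ its complement. The proof has three steps.
\begin{itemize}
\item There is a non-constant $p\in\cc[X]$ which is holomorphic near $D^-$.
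\item If $(p,q)$ is proper, then $1/q$ trivializes enough line bundles near $D^-$ to make $\omega$ exact on $W$.
\item Vanishing theorems show that $\omega$ is not exact on $W$.
\end{itemize}
Surfaces of logarithmic Kodaira dimension one, contractible or not, are treated by a separate elementary argument.

\begin{rem}
Several ingredients have well-known precedents. The function $1/q$ plays the role of an end-curve function in the sense of Neumann and Wahl \cite{NW}. Testing line bundles near a compact curve against $2$-forms with poles on it is in the spirit of Laufer's duality \cite{Lau}. The twisted logarithmic complexes are those of Deligne \cite{Del} and Esnault and Viehweg \cite{EV}. In Kodaira dimension one we use characteristic zero as Abhyankar and Moh do \cite{AM}: the second coefficient of a power of a binomial is non-zero.
\end{rem}

\subsection{Organization}
Section \ref{sec-example} treats Ramanujam's surface by hand. Section \ref{sec-back1} fixes terminology and Section \ref{sec-results} states the results. Section \ref{sec-back2} lists the theorems we quote. Section \ref{sec-prep} studies the volume form, and Section \ref{sec-proofs} completes the proofs.

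\section{A function on Ramanujam's surface}\label{sec-example}

We begin with the local meaning of properness, which is used throughout.

\begin{lemma}\label{local}
Let $V$ be a smooth projective surface, $D\subset V$ a curve, and $p,q$ regular functions on $X:=V\setminus D$ such that $(p,q):X\to\cc^2$ is proper. Assume $p$ extends holomorphically to a neighborhood of a point $z\in D$. Then $1/q$ extends holomorphically to a neighborhood $U$ of $z$, and its zero set is $U\cap D$.
\end{lemma}

\begin{proof}
We have $|p|\le c$ near $z$ for some $c$. For each $R$, the set $\{|p|\le c,\ |q|\le R\}$ is compact in $X$. Hence $|q|$ tends to infinity at every point of $D$ near $z$. Now apply Riemann's extension theorem.
\end{proof}

Let $C_3=\{f_3=0\}\subset\pp^2$ be a cuspidal cubic. Let $C_2=\{f_2=0\}$ be a smooth conic which cuts out on $C_3$ a divisor $5a+b$, where $a\neq b$ are smooth points. Let $V$ be the blow-up of $\pp^2$ at $b$, and let $C_2',C_3'$ be the strict transforms. Ramanujam's surface is $X:=V\setminus(C_2'\cup C_3')$. Choose a linear form $\ell\neq0$ vanishing at $b$ and set
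\[
p:=\ell f_3/f_2^2 .
\]
The only pole of $p$ on $V$ is $C_2'$. So $p$ is regular on $X$ and holomorphic near $C_3'\setminus\{a\}$.

Suppose $(p,q)$ is proper. Write $q=g/(f_3^if_2^j)$, where $g$ is a form of degree $3i+2j$ prime to $f_2f_3$. Lemma \ref{local} shows that $i>0$, that $g$ has multiplicity exactly $i+j$ at $b$, and that the strict transform of $\{g=0\}$ meets $C_3'$ at most at $a$. Therefore $g$ cuts out on $C_3$ the divisor
\[
(i+j)\,b+(8i+5j)\,a .
\]
Identify the smooth locus of $C_3$ with the group $(\cc,+)$, with the flex as origin. Then $b=-5a$, and $a\ne0$ since $a\ne b$. The displayed divisor must sum to zero, but its sum is $3ia\neq0$. So there is no such $q$.

In the general case a period of the volume form takes over the role of the group law.

\section{Background I}\label{sec-back1}

All varieties are over $\cc$. A smooth surface $X$ is \emph{acyclic} if $H_i(X,\zz)=0$ for all $i>0$, and \emph{$\qq$-acyclic} if $H_i(X,\qq)=0$ for all $i>0$.

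An \emph{snc completion} of $X$ is a pair $(V,D)$, where $V$ is a smooth projective surface and $D=V\setminus X$ is a simple normal crossing curve. It is \emph{minimal} if no $(-1)$-curve of $D$ can be contracted to give another snc completion. The \emph{logarithmic Kodaira dimension} $\kbar(X)$ is the Iitaka dimension of $K_V+D$. We say that $X$ is of \emph{log general type} if $\kbar(X)=2$. A \emph{volume form} is a nowhere vanishing regular $2$-form.

\begin{defn}
A function $p\in\cc[X]$ on an affine surface $X$ is \emph{completable} if there is $q\in\cc[X]$ such that $(p,q):X\to\cc^2$ is proper. Equivalently, $\cc[X]$ is a finite $\cc[p,q]$-module for some $q$.
\end{defn}

\section{Main results}\label{sec-results}

\begin{thm}[Answer to Questions \ref{q-proper} and \ref{q-compact}]\label{main}
Let $X$ be a smooth acyclic surface. The following are equivalent:
\begin{enumerate}
\item\label{m-plane} $X\cong\cc^2$.
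\item\label{m-compact} $X$ is the complement of an irreducible curve in a normal projective surface.
\item\label{m-proper} Every non-constant regular function on $X$ is completable.
\end{enumerate}
\end{thm}

The main case follows from a statement which needs only rational acyclicity.

\begin{thm}\label{general}
Let $X$ be a smooth $\qq$-acyclic surface of log general type which has a volume form. Then some non-constant regular function on $X$ is not completable.
\end{thm}

\begin{rem}
The volume form cannot be omitted from Theorem \ref{general}, and Theorem \ref{main} fails for $\qq$-acyclic surfaces. Indeed, the complement of the three-cuspidal quartic in $\pp^2$ is $\qq$-acyclic and of log general type \cite{Wak}. All its non-constant regular functions are completable by Lemma \ref{irreducible}.
\end{rem}

\begin{cor}\label{analytic}
Every smooth acyclic surface $X$ is the complement of an irreducible curve in a compact normal analytic surface. If $X\not\cong\cc^2$, no such compactification obtained from an snc completion by contracting curves at infinity is projective.
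\end{cor}

\begin{cor}\label{leading}
Let $X\subset\cc^n$ be a smooth closed acyclic surface with ideal $I$, and give the coordinates positive integer weights. If the forms of highest weight of the elements of $I$ generate a prime ideal, then $X\cong\cc^2$. In particular, a smooth acyclic surface $\{f=0\}\subset\cc^3$ is isomorphic to $\cc^2$ if the leading form of $f$ is irreducible for some positive weights.
\end{cor}

\section{Background II: results used in the proofs}\label{sec-back2}

\subsection{Acyclic surfaces}

\begin{thm}[{\cite{Fuj}; see also \cite{MS,GM}}]\label{fujita}
Let $X$ be a smooth $\qq$-acyclic surface and $(V,D)$ an snc completion.
\begin{enumerate}
\item $X$ is affine and every unit of $\cc[X]$ is constant. The curve $D$ is a connected tree of smooth rational curves, whose classes form a basis of $H^2(V,\qq)$.
\item If $X$ is acyclic, then $\Pic X=0$ and $\kbar(X)\neq0$. If moreover $\kbar(X)=-\infty$, then $X\cong\cc^2$.
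\end{enumerate}
\end{thm}

Gurjar and Miyanishi showed that every acyclic surface with $\kbar=1$ arises as follows. In $\pp^1\times\pp^1$, with coordinates $(u,t)$, take the curves $t=0$, $t=\infty$, $u=\infty$ and $u=c_1,\dots,c_s$. Blow up nodes repeatedly over each point $(c_i,0)$, and perform a sequence of blow-ups over $(\infty,1)$. Then remove all components of the total transform except the last exceptional curve of each sequence. We record what we need from this description.

\begin{thm}[{\cite{GM}; see also \cite{FZ}}]\label{comb}
Let $X$ be a smooth acyclic surface with $\kbar(X)=1$. There are a curve $L\cong\cc$ in $X$, rational functions $u,t$ on $X$, and distinct $c_1,\dots,c_s\in\cc$ with $s\geq2$, such that the following hold for $U:=X\setminus L$.
\begin{enumerate}
\item The function $u$ is regular on $U$, and each $F_i:=U\cap\{u=c_i\}$ is an irreducible curve. The pair $(u,t)$ maps $U\setminus\bigcup F_i$ isomorphically onto $(\cc\setminus\{c_1,\dots,c_s\})\times\cc^*$.
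\item The action $\lambda\cdot(u,t)=(u,\lambda t)$ of $\cc^*$ extends to $U$.
\item\label{comb-mult} The integer $m_i:=\ord_{F_i}(u-c_i)$ is at least $2$ and is prime to $\ord_{F_i}(t)$.
\item\label{comb-line} The functions $1/u$ and $t$ are regular near $L$. On $L$ they equal $0$ and $1$ respectively.
\end{enumerate}
\end{thm}

The next theorem combines Fujita's description of the Zariski decomposition \cite[\S6]{Fuj} with the absence of affine lines on $\qq$-acyclic surfaces of log general type \cite{MT}.

\begin{thm}[{\cite{Fuj,MT}}]\label{bark}
Let $(V,D)$ be a minimal snc completion of a smooth $\qq$-acyclic surface of log general type. Then the negative part $N$ of the Zariski decomposition of $K_V+D$ is the bark of $D$. In particular, $N$ is supported on $D$ and its coefficients lie in $[0,1)$.
\end{thm}

\subsection{Vanishing theorems and logarithmic complexes}
For any divisor $R$ supported on a simple normal crossing curve $D\subset V$, the sheaves $\Omega^k_V(\log D)(R)$ form a complex under the exterior derivative. We work in the analytic topology.

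\begin{thm}\label{vanishing}
Let $D$ be a simple normal crossing curve on a smooth projective surface $V$.
\begin{enumerate}
\item\label{KV} \emph{(Kawamata--Viehweg, \cite[\S5]{EV}.)} If $P$ is a nef and big $\qq$-divisor supported on $D$, then $H^1(V,\sheaf_V(-\lceil P\rceil))=0$.
\item\label{BS} \emph{(Bogomolov--Sommese, \cite[\S6]{EV}.)} If $A$ is a big divisor, then $H^0(V,\Omega^1_V(\log D)(-A))=0$.
\item\label{deligne} \emph{(\cite[II.3]{Del}, \cite[\S2]{EV}.)} Let $j:V\setminus D\to V$ be the inclusion and $R$ a divisor supported on $D$. Then $\Omega^\bullet_V(\log D)(R)\to j_*\Omega^\bullet_{V\setminus D}$ is a quasi-isomorphism on every open set on which $R$ is effective.
\end{enumerate}
\end{thm}

\section{Preparatory results on the volume form}\label{sec-prep}

In this section $X$ is a smooth $\qq$-acyclic surface of log general type with a volume form $\omega$.

\begin{notation}
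For an snc completion $(V,D)$ of $X$, with components $D_i$ at infinity, set
\[
A:=\Div(\omega)+D=\sum_i a_iD_i,\qquad
D^+:=\bigcup_{a_i>0}D_i,\qquad D^-:=\bigcup_{a_i\le0}D_i,\qquad W:=V\setminus D^-.
\]
Thus $A\sim K_V+D$ is big, $D^-$ is the polar set of $\omega$, and $\omega$ is holomorphic on $W$. If a node of $D$ is blown up, the new divisor $A$ is the pullback of the old one.
\end{notation}

\subsection{Choice of the completion and of the function}

\begin{lemma}\label{minimal}
Let $(V,D)$ be a minimal snc completion of $X$. Then $H^1(V,\sheaf_V(-A))=0$, and $D^+$ is non-empty and connected.
\end{lemma}

\begin{proof}
Let $N$ be as in Theorem \ref{bark}, and write $P:=A-N=\sum b_iD_i$. Then $P$ is nef and big, and $\lceil P\rceil=A$. The vanishing follows from Theorem \ref{vanishing}\eqref{KV}. Moreover $a_i>0$ if and only if $b_i>0$. Since $A$ is big, $D^+$ is not empty.

Let $T$ be a connected component of $D^+$, and set $P_T:=\sum_{D_i\subset T}b_iD_i$. Every $D_j\not\subset T$ which meets $T$ has $b_j\le0$. Hence
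\begin{equation}\label{truncation}
P_T\cdot D_i\ \ge\ P\cdot D_i\ \ge\ 0\qquad\text{for all } D_i\subset T.
\end{equation}
So the non-zero effective divisor $P_T$ is nef. Since $P^2>0$, the Hodge index theorem gives $P\cdot P_T>0$. By \eqref{truncation} we get $P_T^2\ge P\cdot P_T>0$. Two different components $T$ would give orthogonal classes of positive square, which the Hodge index theorem forbids.
\end{proof}

\begin{lemma}\label{model}
There are an snc completion $(V,D)$ of $X$ and a non-constant $p\in\cc[X]$ with the following properties.
\begin{enumerate}
\item\label{mod-van} $H^1(V,\sheaf_V(-A))=0$.
\item\label{mod-tree} $D^+$ is connected. Each connected component $Z$ of $D^-$ meets $D^+$ in exactly one point. If $B_Z$ denotes the irreducible component of $D^+$ through this point, then the curves $B_Z$ are pairwise distinct.
\item\label{mod-p} $p$ is holomorphic on a neighborhood of $D^-$.
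\end{enumerate}
\end{lemma}

\begin{proof}
Start from a minimal completion $(V^0,D^0)$, with divisor $A^0$. Choose a rational number $0<\epsilon<1$ such that $G:=A^0-\epsilon D^0$ is big. For a suitable $m>0$ there is a non-constant rational function $p$ with $\Div(p)+mG\geq0$. It is regular on $X$.

Consider a node $D^0_i\cap D^0_j$ with $a_i>0\ge a_j$. The curves obtained by repeatedly blowing up nodes over it correspond to pairs $(\mu,\nu)$ of coprime positive integers. The coefficients of such a curve in the pullbacks of $A^0$ and $G$ are
\[
(\mu+\nu)\,\sigma\quad\text{and}\quad(\mu+\nu)(\sigma-\epsilon),
\qquad\text{where }\ \sigma:=\frac{\mu a_i+\nu a_j}{\mu+\nu}.
\]
The number $\sigma$ decreases from $a_i$ to $a_j$ along the chain which joins $D^0_i$ to $D^0_j$. Blow up until this chain contains a curve with $0<\sigma<\epsilon$. The last curve of the chain with $\sigma>0$ is then exceptional, and its coefficient in the pullback of $G$ is negative. Do this at every such node, and let $(V,D)$ be the result.

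Property \eqref{mod-van} follows from Lemma \ref{minimal}, since $A$ is the pullback of $A^0$. The curve $D^+$ is still connected. Since $D$ is a tree, each $Z$ meets $D^+$ exactly once. The curves $B_Z$ are the last curves with $\sigma>0$ in the chains above, so they are distinct. This proves \eqref{mod-tree}.

Finally, the pullback of $G$ has negative coefficients along $D^-$ and along all the $B_Z$. So the polar divisor of $p$ is disjoint from $D^-$, which proves \eqref{mod-p}.
\end{proof}

For the rest of this section $(V,D)$ and $p$ are as in Lemma \ref{model}. We write $[\omega]\in H^2(W,\cc)$ for the de Rham class of $\omega$ on $W$.

\subsection{The volume form has a non-zero period}
Consider the complex
\[
\scrC^\bullet:=\Omega^\bullet_V(\log D)(-A).
\]
The form $\omega$ is a global section of $\scrC^2$. On $W$ we have $A\geq D$, so $\scrC^\bullet|_W$ is a subcomplex of $\Omega^\bullet_W$.

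\begin{lemma}\label{comparison}
The map $\hh^2(V,\scrC^\bullet)\to\hh^2(W,\Omega_W^\bullet)=H^2(W,\cc)$ given by restriction to $W$ is injective.
\end{lemma}

\begin{proof}
Let $\Delta$ be a small bidisc centered at a point of $D^+$. Choose its coordinates $(x,y)$ so that $\{x=0\}$ lies in a component $D_i$ of $D^+$ and $D\cap\Delta\subset\{xy=0\}$. Use the frame $dx/x,\ dy/y$ if the point is a node of $D$, and $dx/x,\ dy$ otherwise. The coefficients of a section of $\scrC^\bullet$ are divisible by $x^{a_i}$, and $a_i\ge1$.

The Lie derivative along $x\partial_x$ fixes the frame and multiplies a term $x^kg(y)$ by $k$. It is therefore invertible on $\Gamma(\Delta,\scrC^\bullet)$ and on $\Gamma(\Delta\cap W,\scrC^\bullet)$. Its inverse acts on coefficients by $f\mapsto\int_0^1f(rx,y)\,dr/r$. Contraction with $x\partial_x$ preserves both complexes, so by Cartan's formula the Lie derivative is homotopic to zero. Hence both complexes are exact.

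Let $\iota:W\to V$ be the inclusion. Every point of $V$ has arbitrarily small neighborhoods whose intersections with $W$ are Stein. So $\iota_*(\scrC^\bullet|_W)$ represents $R\iota_*(\scrC^\bullet|_W)$. The map $\scrC^\bullet\to\iota_*(\scrC^\bullet|_W)$ is a quasi-isomorphism at the points of $D^+$ by the preceding paragraph. It is one at all other points by Theorem \ref{vanishing}\eqref{deligne}, because $-A$ is effective off $D^+$.

The preceding paragraph and the Poincar\'e lemma also show that $\scrC^\bullet|_W$ resolves the extension by zero of the constant sheaf $\cc_X$. Thus
\[
\hh^2(V,\scrC^\bullet)\cong\hh^2(W,\scrC^\bullet|_W)\cong H^2(W,\,W\cap D^+;\cc),
\]
and the map of the lemma is the natural map from this group to $H^2(W,\cc)$. Its kernel is a quotient of $H^1(W\cap D^+,\cc)$. By Lemma \ref{model}\eqref{mod-tree}, $W\cap D^+$ is a tree of copies of $\pp^1$ and $\cc$. So the kernel is zero.
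\end{proof}

\begin{prop}\label{nonexact}
$[\omega]\neq0$.
\end{prop}

\begin{proof}
We have $H^1(V,\scrC^0)=0$ by Lemma \ref{model}\eqref{mod-van}, and $H^0(V,\scrC^1)=0$ by Theorem \ref{vanishing}\eqref{BS}. So the first hypercohomology group of the two-term complex $[\scrC^0\to\scrC^1]$ vanishes. The exact sequence
\[
0\to\scrC^2[-2]\to\scrC^\bullet\to[\scrC^0\to\scrC^1]\to0
\]
then shows that $H^0(V,\scrC^2)\to\hh^2(V,\scrC^\bullet)$ is injective. Now apply Lemma \ref{comparison} to the image of $\omega$.
\end{proof}

\subsection{Properness forces the periods to vanish}

\begin{prop}\label{exact}
If $p$ is completable, then $[\omega]=0$.
\end{prop}

\begin{proof}
Let $(p,q)$ be proper. By Lemmas \ref{local} and \ref{model}\eqref{mod-p}, the function $1/q$ is holomorphic near $D^-$, and there it vanishes exactly on $D$. For each irreducible component $D_i$ of $D^+$ define a divisor
\[
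E_i:=\begin{cases}
\displaystyle\sum_{D_j\subset Z\cup B_Z}\ord_{D_j}(1/q)\,D_j&\text{if } D_i=B_Z,\\[3ex]
D_i&\text{if } D_i\cap D^-=\emptyset .
\end{cases}
\]
In the first case $E_i$ equals $\Div(1/q)$ near $Z$, and its support misses the other connected components of $D^-$. In both cases, therefore, $\sheaf_V(E_i)$ is holomorphically trivial on a neighborhood of $D^-$.

Let $S\subset H^2(V,\cc)$ be the span of the irreducible components of $D^-$. The classes of the $E_i$ lie in $S^\perp$. The curve $D_i$ is the only component of $D^+$ which occurs in $E_i$, and its coefficient is positive. By Theorem \ref{fujita} the $E_i$ are thus linearly independent, and their number is $\dim S^\perp$. So they form a basis of $S^\perp$.

Since $H^2(X,\cc)=0$, the map $H^2(W,X;\cc)\to H^2(W,\cc)$ is onto. So $H^2(W,\cc)$ is spanned by the classes of the curves $D_i\cap W$. In particular $[\omega]=\gamma|_W$ for some $\gamma\in H^2(V,\cc)$.

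Choose a Hermitian metric on $\sheaf_V(E_i)$ which is flat near $D^-$. Its Chern form $\theta_i$ is a closed form of type $(1,1)$ with compact support in $W$. Since $\omega$ has type $(2,0)$,
\[
\gamma\cdot E_i=\int_W\omega\wedge\theta_i=0 .
\]
It follows that $\gamma\in(S^\perp)^\perp=S$. Every class in $S$ restricts to zero on $W$.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

\begin{proof}[\bf Proof of Theorem \ref{general}]
By Propositions \ref{nonexact} and \ref{exact}, the function $p$ of Lemma \ref{model} is not completable.
\end{proof}

Theorem \ref{main} needs two more lemmas. For contractible surfaces the first is due to Zaidenberg \cite[Addendum]{Zai}.

\begin{lemma}\label{one}
Let $X$ be a smooth acyclic surface with $\kbar(X)=1$, and let $L$ be as in Theorem \ref{comb}. Then a generator $p$ of the ideal of $L$ is not completable.
\end{lemma}

\begin{proof}
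We use the notation of Theorem \ref{comb}. The generator $p$ exists because $\Pic X=0$. The $\cc^*$-action grades $\cc[U]$, and the elements of weight $j$ have the form $g(u)t^j$ with $g$ rational. Since $u(U)=\cc$, the part of weight zero is $\cc[u]$.

The units of $\cc[U]$ are the functions $cp^k$ with $c\in\cc^*$ and $k\in\zz$. Units of a graded domain are homogeneous, so $p=r(u)t^M$. Here $M\ne0$, since $\cc[u]$ has no non-constant units. Replacing $t$ by $1/t$ if necessary, we may assume $M>0$. From $\ord_L(p)=1$ and Theorem \ref{comb}\eqref{comb-line} we see that $r$ has a simple zero at $u=\infty$.

Suppose $(p,q)$ is proper. A sequence in $U$ on which $q=0$ and $p\to0$ then has a subsequence converging to a point of $L$. By Theorem \ref{comb}\eqref{comb-line},
\begin{equation}\label{limit}
\text{every such sequence has a subsequence on which }u\to\infty\text{ and }t\to1 .
\end{equation}

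Let $q_0$ be the homogeneous component of $q$ of lowest weight, and let $j_0$ be its weight. We claim that $q_0$ has no zero on $U$. As $\lambda\to0$, the functions $y\mapsto\lambda^{-j_0}q(\lambda\cdot y)$ converge to $q_0$ uniformly on compact subsets of $U$. If $q_0(z)=0$, Hurwitz's theorem gives points $y_\lambda\to z$ with $q(\lambda\cdot y_\lambda)=0$. Then $p(\lambda\cdot y_\lambda)=\lambda^Mp(y_\lambda)\to0$, while $u(\lambda\cdot y_\lambda)\to u(z)\neq\infty$. This contradicts \eqref{limit} and proves the claim.

Hence $q_0=cp^k$, and
\[
Q:=q/q_0=1+\sum_{j\geq1}g_j(u)t^j
\]
is a finite sum whose terms lie in $\cc[U]$. Let $n\geq0$ be the largest order of pole at $u=\infty$ among the coefficients $1,g_1,g_2,\dots$. Then $\phi(t):=\lim_{u\to\infty}u^{-n}Q(u,t)$ is a non-zero polynomial.

Each root $t_0\in\cc$ of $\phi$ is a limit, as $u\to\infty$, of roots $t$ of $Q(u,\cdot)$. These roots are non-zero, because $Q(u,0)=1$. They give points of $U$ at which $q=0$ and $p=r(u)t^M\to0$. So $t_0=1$ by \eqref{limit}. In particular $\phi(0)\ne0$, which forces $n=0$ and
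\[
\phi(t)=(1-t)^\beta\quad\text{for some }\beta\geq0 .
\]

If $\beta=0$, then $Q$ is regular near $L$ and equals $1$ on $L$. Then $k\geq0$ and $q=cp^kQ$ is constant on $L$, which contradicts properness. So $\beta\geq1$ and $g_1(\infty)=-\beta\neq0$.

Set $h:=g_1(u)t\in\cc[U]$. The function $h^M/p=g_1^M/r$ is regular on $U$, has weight zero, and has a simple pole at $u=\infty$. It is therefore a polynomial in $u$ of degree one. On the other hand, Theorem \ref{comb}\eqref{comb-mult} gives
\[
\ord_{F_i}(h)\equiv\ord_{F_i}(t)\not\equiv0\pmod{m_i}.
\]
So $h$ vanishes on each $F_i$, and our polynomial of degree one has the $s\geq2$ roots $c_1,\dots,c_s$. This is a contradiction.
\end{proof}

\begin{lemma}\label{irreducible}
Let $Y$ be a normal projective surface, and let $B\subset Y$ be an irreducible curve such that $mB$ is a very ample Cartier divisor for some $m>0$. Then every non-constant regular function $p$ on $Y\setminus B$ is completable.
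\end{lemma}

\begin{proof}
Since $Y$ is normal, $p$ has a pole along $B$, of some order $d>0$. Let $s_0$ be the canonical section of $\sheaf_Y(dmB)$. Then $s_1:=p^ms_0$ is a section with only finitely many zeros on $B$. Choose a section $s_2$ which vanishes at none of them. Then $[s_0:s_1:s_2]:Y\to\pp^2$ is a morphism, and the preimage of the line at infinity is $B$. With $q:=s_2/s_0$, the map $(p^m,q):Y\setminus B\to\cc^2$ is therefore proper. Hence so is $(p,q)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The inclusion $\cc^2\subset\pp^2$ gives \eqref{m-plane} $\Rightarrow$ \eqref{m-compact}.

Assume $X=Y\setminus B$ as in \eqref{m-compact}. Since $\Pic X=0$, a very ample divisor on $Y$ is linearly equivalent to a multiple of $B$, and this multiple is necessarily positive. Lemma \ref{irreducible} gives \eqref{m-proper}.

Assume \eqref{m-proper}. Since $\Pic X=0$, there is a volume form on $X$, so $\kbar(X)\ne2$ by Theorem \ref{general}. Lemma \ref{one} shows that $\kbar(X)\neq1$. Theorem \ref{fujita} now gives $\kbar(X)=-\infty$ and $X\cong\cc^2$.
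\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{analytic}]
The second assertion follows from Theorem \ref{main}. For the first, by Grauert's criterion \cite{Gra} it suffices to find an snc completion $(V,D)$ and a component $B$ of $D$ such that $D-B$ is negative definite.

Start with any snc completion, and call the connected components of $D-B$ the \emph{branches} at $B$. At most one branch at $B$ fails to be negative definite. Otherwise two branches would carry orthogonal non-zero classes of non-negative square. These would be proportional by the Hodge index theorem, contrary to Theorem \ref{fujita}.

If some $B$ has only negative definite branches, we are done. If not, assign to each vertex of the dual graph the edge leading to its one remaining branch. A tree has more vertices than edges, so some edge is assigned to both its ends $B_1,B_2$. This edge divides $D$ into trees $T_1\supset B_1$ and $T_2\supset B_2$. Each $T_i-B_i$ is negative definite, while $T_i$ is not.

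Let $\beta_i\geq0$ be the self-intersection of $B_i$ after contracting $T_i-B_i$. The intersection form on the images of $B_1$ and $B_2$ has signature $(1,1)$, so $\beta_1\beta_2<1$. Choose a rational number $r>\beta_1$ with $1/r>\beta_2$. A weighted blow-up of $B_1\cap B_2$ with ratio of weights $r$ changes the two self-intersections to $\beta_1-r<0$ and $\beta_2-1/r<0$, and separates the two curves. After resolving the singularities, its exceptional curve is the required $B$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{leading}]
Let $R=\bigoplus_{d\geq0}\cc[X]_{\le d}\,z^d$ be the Rees algebra of the weight filtration. It is finitely generated, and $R/zR$ is a domain by hypothesis. So $R_{(z)}$ is a discrete valuation ring and $R=R[z^{-1}]\cap R_{(z)}$. Since $R[z^{-1}]=\cc[X][z,z^{-1}]$ is normal, so is $R$. Thus $\Proj R$ is a normal projective surface in which the complement of $X$ is the irreducible curve $\Proj R/zR$. Apply Theorem \ref{main}.
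\end{proof}

\end{document}
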